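\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of statistical instability]{A short proof of statistical instability\\ for contracting Lorenz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Khan proved that Rovella's contracting Lorenz flows are statistically unstable: every Rovella parameter is a limit of parameters for which the Dirac measure at the singularity is physical. We give a short proof of this theorem and of its counterpart for the one-dimensional contracting Lorenz maps. The only property of Rovella parameters that we use is the exponential growth of the derivative along the two critical orbits. One estimate on products of secant slopes replaces the bound periods, distortion bounds and escape times of the original argument.
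\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The long-term behaviour of a chaotic system is usually described by time averages. One would like these averages to exist for many initial conditions and to change little when the system is perturbed. For uniformly hyperbolic attractors they are given by the \emph{Sinai--Ruelle--Bowen (SRB) measures} \cite{Si,Ru,BR}. Without uniform hyperbolicity they may depend discontinuously on the system. This note gives an elementary proof that they do so for the contracting Lorenz attractor.

\subsection{Statistical instability}
An invariant probability measure $\mu$ of a flow $(X^t)_t$ is \emph{physical} if, for all $q$ in a set of positive volume,
$$
\lim_{T\to\infty}\frac1T\int_0^T\varphi(X^t(q))\,dt=\int\varphi\,d\mu
\quad\text{for every continuous }\varphi .
$$
A family $(X_a)_a$ is \emph{statistically unstable} at $a$ if there are parameters $a_n\to a$ and physical measures of $X_{a_n}$ that do not converge, in the weak* topology, to a physical measure of $X_a$. The definitions for maps are analogous.

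The opposite property, statistical stability, was introduced by Alves and Viana \cite{AV} and holds for geometric Lorenz attractors \cite{AS14,BaR}. Instability in the quadratic family was studied by Hofbauer and Keller \cite{HK} and by Thunberg \cite{Th}. Dobbs and Todd \cite[Section~15]{DT} derive instability in unimodal families from the variation of the topological entropy.

\subsection{Contracting Lorenz flows}
Rovella \cite{Ro} modified the geometric Lorenz flow of \cite{GW} so that the weak contraction at the singularity dominates the expansion. He considered one-parameter families $(X_a)_{a\ge0}$ of such vector fields and found a set $\mathcal R$ of positive Lebesgue measure, the \emph{Rovella parameters}, for which $X_a$ has a chaotic attractor. Our main purpose is to reprove the following theorem of Alves and Khan \cite{AK}.

\begin{maintheorem}\label{thA}
Every $a\in\mathcal R$ is the limit of a sequence of parameters $a_n>0$ such that the Dirac measure at the singularity of $X_{a_n}$ is a physical measure for the flow of $X_{a_n}$.
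\end{maintheorem}

For $a\in\mathcal R$ the flow has a unique physical measure in its trapping region. It is an SRB measure, so it is not the Dirac measure at the singularity; see Metzger \cite{Me} and also \cite[Section~2]{Ar}. Since the singularity moves continuously with $a$, Theorem~\ref{thA} has the following consequence.

\begin{maincorollary}\label{coB}
The family $(X_a)_{a\ge0}$ is statistically unstable at every $a\in\mathcal R$.
\end{maincorollary}

It matters that the $a_n$ may leave $\mathcal R$: Ara\'ujo \cite{Ar} proved statistical stability within the class of Rovella attractors.

\subsection{One-dimensional contracting Lorenz maps}
Collapsing the stable leaves of a cross-section turns the return map of $X_a$ into a map $f_a$ of $I=[-1,1]$. The origin is both a discontinuity and a critical point of $f_a$, with critical values $\pm1$, and we set $f_a(0)=-1$. When $0$ is periodic, its orbit is called a \emph{super-attractor}, and the invariant probability measure on it is physical (see Section~\ref{se.flows}). Theorem~\ref{thA} follows from the first assertion of the next result, also due to Alves and Khan.

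\begin{maintheorem}\label{thC}
Every $a\in\mathcal R$ is the limit of a sequence of parameters $a_n>0$ such that each $f_{a_n}$ has a super-attractor. The sequence can be chosen so that the measures on these super-attractors converge to the invariant probability measure on a repelling orbit of period two of $f_a$.
\end{maintheorem}

For $a\in\mathcal R$ the only physical measure of $f_a$ is absolutely continuous \cite{Me,AS12}, which gives the following.

\begin{maincorollary}\label{coD}
The family $(f_a)_{a\ge0}$ is statistically unstable at every $a\in\mathcal R$.
\end{maincorollary}

The results quoted on physical measures serve only for the two corollaries.

The proof in \cite{AK} follows that of Thunberg \cite{Th}. It goes through the Benedicks--Carleson construction \cite{BC} of $\mathcal R$, with its bound periods, distortion estimates and parameter partitions, and relies on a large deviation argument to produce infinitely many escape times. We use nothing from that construction except the growth condition \eqref{EG} below. In particular, we need no bound on the recurrence of the critical orbits, nor the symmetry of the maps assumed in \cite[Remark~4.6]{AK}.

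The main observation is that a secant slope of a branch of $f_a$ is at least a fixed multiple of the derivative at either endpoint, however close to $0$ the endpoints are. Hence an orbit that stays on the same side of $0$ as a critical orbit separates from it exponentially fast (Lemma~\ref{le.slopes}). So the critical orbit must cross $0$ when the parameter moves, which already gives Theorem~\ref{thA}. Two more short lemmas and the intermediate value theorem give Theorem~\ref{thC}.

Several ideas are borrowed. The reduction to super-attractors, the argument of Section~\ref{se.flows} and the choice of the orbit of period two come from \cite{AK}. Making the critical orbit linger near a repeller before it hits the critical point is the device of \cite{Th}. Paying a bounded factor at rare passages near a critical point is familiar from work on Collet--Eckmann maps, such as \cite{Pr}. Lemma~\ref{le.move} is a finite-difference form of the usual comparison of parameter and space derivatives \cite{BC,Ts}. The computation in Lemma~\ref{le.preimages} is modelled on backward contraction \cite{BRSS}, and the last step is in the spirit of kneading theory \cite{MT}.

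\section{Lorenz-like attractors}\label{se.setting}

We recall the setting of \cite{Ro,AK}.

\subsection{Contracting Lorenz attractor}
In the cube $[-1,1]^3$ the vector field $X_0$ is linear and diagonal, with eigenvalues $0<\lambda_1<-\lambda_3<-\lambda_2$ such that $-\lambda_2>3\lambda_1-\lambda_3$. Orbits leaving the cube through the faces $x=\pm1$ come back to the top face $\Sigma$ in bounded time. The vector fields $X_a$ are $C^3$ close to $X_0$, and $\sigma_a$ denotes the continuation of the singularity. Each $X_a$ has a cross-section, still denoted by $\Sigma$, with coordinates $(x,y)\in I^2$ in which the line $x=0$ lies in the stable manifold of $\sigma_a$. Off this line the return map is defined and has first coordinate $f_a(x)$.

We need two standard facts on the passage near a saddle. For each fixed $a$:
\begin{enumerate}
\item[(F1)] the return time of $(x,y)$ tends to infinity as $x\to0$, uniformly in $y$;
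\item[(F2)] for every neighbourhood $V$ of $\sigma_a$ there is $T_V$ such that, between consecutive visits to $\Sigma$, an orbit spends time at most $T_V$ outside $V$.
\end{enumerate}
For $X_0$ both are read off from the solution $(xe^{\lambda_1t},ye^{\lambda_2t},e^{\lambda_3t})$. For $X_a$ the same computation applies near $\sigma_a$, by the Grobman--Hartman theorem.

\subsection{The one-dimensional family}
The maps $f_a\colon I\to I$ are $C^3$ off the origin and satisfy:
\begin{enumerate}
\item[(A0)] $f_0(\pm1)=\pm1$;
\item[(A1)] $f_a(0^+)=-1$ and $f_a(0^-)=1$;
\item[(A2)] $f_a$ is increasing and concave on $[-1,0)$, and increasing and convex on $(0,1]$;
\item[(A3)] $K_0|x|^{s-1}\le f_a'(x)\le K_1|x|^{s-1}$ for $x\ne0$, with constants $K_0,K_1>0$ and $s>1$;
\item[(A4)] $f_a$ has negative Schwarzian derivative;
\item[(A5)] $(a,x)\mapsto f_a(x)$ is $C^1$ for $x\ne0$, and $|\partial_af_a(x)|\le M$ for some constant $M$;
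\item[(A6)] $\partial_af_a(\pm1)=\mp1$ at $a=0$.
\end{enumerate}
The regularity in $a$ stated in (A5) is the one used in the proof of \cite[Proposition~4.2]{AK}. The signs in (A6) are forced by $f_a(I)\subset I$.

In the construction of $\mathcal R$ one first fixes a rate $\lambda>1$ and then a sufficiently small $a_0>0$. The set $\mathcal R$ is contained in $[0,a_0]$, and for every $a\in\mathcal R$ the orbits of $\pm1$ avoid $0$ and satisfy
\begin{equation}\label{EG}\tag{EG}
(f_a^n)'(\pm1)\ge\lambda^n\quad\text{for all }n\ge0 .
\end{equation}
We shall show that, given any $\lambda>1$, if $a_0$ is small enough then the conclusions of Theorems~\ref{thA} and~\ref{thC} hold at \emph{every} $a\in[0,a_0]$ satisfying \eqref{EG}. (Smallness of $a_0$ is required in \cite[Proposition~5.1]{AK} as well.)

\section{Statistical instability for the flows}\label{se.flows}

Here we deduce Theorem~\ref{thA} from the first assertion of Theorem~\ref{thC}. Suppose that $0$ has period $p$ under $f_b$. Near $-1$ the map $f_b^{p-1}$ is smooth and increasing, and it sends $-1$ to $0$. By (A3) we have $0<f_b(x)+1\le K_1x^s/s$ for $x>0$. As $s>1$, there is $\varepsilon>0$ such that for $0<x<\varepsilon$ the orbit of $x$ avoids $0$ and $0<f_b^p(x)\le x/2$. In particular, the measure on the super-attractor is physical for $f_b$.

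Take a point $(x,y)\in\Sigma$ with $0<x<\varepsilon$, and let $t_m$ be the time of its $m$th return to $\Sigma$. Since $f_b^{kp}(x)\to0$, property (F1) gives $t_{kp+1}-t_{kp}\to\infty$, and therefore $t_m/m\to\infty$. Let $V$ be a neighbourhood of $\sigma_b$. By (F2), for $t_m\le T<t_{m+1}$ the proportion of $[0,T]$ that the orbit spends outside $V$ is at most
$$
\frac{(m+1)T_V}{t_m},
$$
which tends to $0$. So the time averages of every continuous $\varphi$ converge to $\varphi(\sigma_b)$. The orbits of these points fill a set with nonempty interior. Hence $\delta_{\sigma_b}$ is a physical measure for $X_b$. \qed

\section{The set of Rovella parameters}\label{se.rovella}

Fix $\lambda>1$ and put $\gamma=\sqrt\lambda$. All parameters lie in $[0,a_0]$. We shall decrease $a_0$ finitely many times, and the constants already chosen remain valid when we do so.

\subsection{The initial interval}
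Let $g_{b,-}\colon I\to[-1,0]$ and $g_{b,+}\colon I\to[0,1]$ be the inverses of the two branches of $f_b$, extended by
$$
g_{b,-}(1)=g_{b,+}(-1)=0,\qquad g_{b,-}=-1\ \text{ on }[-1,f_b(-1)],\qquad g_{b,+}=1\ \text{ on }[f_b(1),1].
$$
They are continuous jointly in the parameter and the point. For a word $w=w_0\cdots w_{m-1}$ in the signs $\pm$, of length $|w|=m$, write $g_{b,w}=g_{b,w_0}\circ\dots\circ g_{b,w_{m-1}}$.

The \emph{pullback} of $y$ along $w$ is the sequence $z_0,\dots,z_m$ defined by $z_m=y$ and $z_j=g_{b,w_j}(z_{j+1})$. We call it \emph{regular} if all its terms lie in $(-1,1)$; this is an open condition on $(b,y)$. In a regular pullback, for each $j<m$, the point $z_j$ is nonzero, has sign $w_j$ and satisfies $f_b(z_j)=z_{j+1}$. Conversely, an orbit segment that starts in $(-1,1)$ and avoids $0$ before its last term is a regular pullback.

\begin{lemma}\label{le.initial}
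Given $\eta>0$, there is $N\ge1$ such that the following hold if $a_0$ is small enough.
\begin{enumerate}
\item If $f_a^j(x)f_b^j(x')>0$ for $0\le j<N$, then $|x-x'|<\eta$.
\item Each $f_b$ has a repelling orbit $y_b^-<0<y_b^+$ of period two, continuous in $b$. The pullbacks of $0$ along the words $(-+)^k$ are regular, and their initial terms $u_k(b)$ converge to $y_b^-$ uniformly in $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A diffeomorphism between open intervals with negative Schwarzian derivative does not contract their Poincar\'e metrics, the density on $(p,q)$ being $(q-p)/((x-p)(q-x))$; see \cite[Section~IV.1]{MS}. Both branches of $f_0$ map onto $(-1,1)$, whose density is $\rho(x)=2/(1-x^2)$. Thus
\begin{equation}\label{eq.metric}
\rho(f_0(x))f_0'(x)\ge\frac1{|x|(1-|x|)}=\frac{1+|x|}{2|x|}\,\rho(x)>\rho(x),\qquad 0<|x|<1 .
\end{equation}
Let $H=(g_{0,-}(0),0)$ be the set of negative points with positive image. It has finite $\rho$-length, and the factor $(1+|x|)/(2|x|)$ is bounded away from $1$ on it.

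Suppose that no $f_0$-iterate of some open interval $J$ contains $0$. By (A2), the left branch at least doubles the distance to $-1$, and the right branch at least doubles the distance to $1$. So the iterates of $J$ change sign infinitely often, and infinitely many of them lie in $H$. By \eqref{eq.metric} their $\rho$-lengths tend to infinity, which is absurd. Hence the preimages of $0$ are dense, and so
\begin{equation}\label{eq.mesh}
\max_{|w|=m}|g_{0,w}(I)|\to0\quad\text{as }m\to\infty .
\end{equation}

(1) Choose $N$ so that this maximum is less than $\eta/3$ for $m=N$. Then choose $a_0$ so that $|g_{b,w}-g_{0,w}|<\eta/3$ for $|w|=N$ and $b\le a_0$. If $w$ is the common sequence of signs, then $x\in g_{a,w}(I)$ and $x'\in g_{b,w}(I)$, so $|x-x'|<\eta$.

(2) The map $f_0^2$ sends $H$ onto $(-1,1)$, so it has a fixed point $y\in H$, which is repelling by \eqref{eq.metric}. Take a compact interval $Y\subset H$, with $y$ in its interior, on which $(f_0^2)'>1$. For $a_0$ small, $G_b=g_{b,-}\circ g_{b,+}$ restricts to an inverse branch of $f_b^2$ that maps $Y$ into itself and contracts uniformly in $b$. Let $y_b^-$ be its fixed point and $y_b^+=f_b(y_b^-)$. By \eqref{eq.mesh}, some $u_{k_0}(0)=G_0^{k_0}(0)$ is interior to $Y$, and its pullback is regular. Both properties persist for $b\le a_0$ if $a_0$ is small. Iterating $G_b$ on $Y$ gives the assertion.
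\end{proof}

\subsection{Slopes along the critical orbits}
For the rest of this section $a$ satisfies \eqref{EG}. Given a critical value $v\in\{-1,1\}$, write
$$
c_j(b)=f_b^j(v),\qquad c_j=c_j(a),\qquad D_n=(f_a^n)'(v).
$$
For $pq>0$, let $Q(p,q)=(f_a(q)-f_a(p))/(q-p)$ be the secant slope of $f_a$, with $Q(p,p)=f_a'(p)$. The next lemma is the key estimate.

\begin{lemma}\label{le.slopes}
There is $C>0$ such that the following holds if $a_0$ is small enough. Let $x_j=f_b^j(x_0)$ be any orbit of any $f_b$. If $c_jx_j>0$ for $0\le j<n$, then
$$
\Pi_n:=\prod_{j=0}^{n-1}Q(c_j,x_j)\ \ge\ C\gamma^{-n}D_n\ \ge\ C\gamma^n .
$$
\end{lemma}

\begin{proof}
Put $\kappa=K_0/(sK_1)<1$. Integrating (A3), we get for all $p\ne q$ with $pq>0$
\begin{equation}\label{eq.always}
Q(p,q)\ge\frac{K_0}{s}\cdot\frac{|q|^s-|p|^s}{|q|-|p|}\ge\frac{K_0}{s}|p|^{s-1}\ge\kappa f_a'(p).
\end{equation}
Define $\epsilon>0$ by $(2K_1)^\epsilon=\gamma$, and let $\theta(p)=\big(f_a'(p)/(2K_1)\big)^\epsilon\le2^{-\epsilon}$. There is $\eta>0$, independent of $a$, such that
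\begin{equation}\label{eq.close}
Q(p,q)\ge\theta(p)f_a'(p)\quad\text{whenever }pq>0\text{ and }|p-q|<\eta .
\end{equation}
Indeed, for $p$ in a fixed neighbourhood of $0$ we have $\theta(p)\le\kappa$, and \eqref{eq.always} applies. For the other $p$, the uniform continuity of $\log f_a'$ away from $0$ gives $Q(p,q)\ge2^{-\epsilon}f_a'(p)$ when $\eta$ is small.

Take $N$ from Lemma~\ref{le.initial} for this $\eta$. Then $|c_j-x_j|<\eta$ for $j\le n-N$. Use \eqref{eq.close} for these indices, and use \eqref{eq.always} and $\theta\le1$ for the remaining ones, which are fewer than $N$. As $D_n\ge\gamma^{2n}\ge1$, we obtain
$$
\Pi_n\ge\kappa^ND_n\prod_{j=0}^{n-1}\theta(c_j)=\kappa^ND_n^{1+\epsilon}\gamma^{-n}\ge\kappa^N\gamma^{-n}D_n\ge\kappa^N\gamma^n .\qedhere
$$
\end{proof}

\subsection{Moving the parameter}
Taking for $(x_j)$ a critical orbit of $f_b$, we find in which direction, and how fast, the critical orbits move.

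\begin{lemma}\label{le.move}
If $a_0$ is small enough, $b\ne a$, $n\ge1$ and $c_j(a)c_j(b)>0$ for $0\le j<n$, then
$$
-v\,\frac{c_n(b)-c_n(a)}{b-a}\ge\frac{C\gamma^n}{4K_1}.
$$
\end{lemma}

\begin{proof}
Let $x_j=c_j(b)$. We have $x_0=c_0$ and
$$
x_{j+1}-c_{j+1}=Q(c_j,x_j)(x_j-c_j)+f_b(x_j)-f_a(x_j).
$$
Solving this recursion gives
$$
-v\,\frac{x_n-c_n}{b-a}=\Pi_n\sum_{j=0}^{n-1}\frac{\tau_j}{\Pi_{j+1}},
\qquad\text{where }\ \tau_j=-v\,\frac{f_b(x_j)-f_a(x_j)}{b-a}.
$$
By (A5) and Lemma~\ref{le.slopes}, $|\tau_j|/\Pi_{j+1}\le M/(C\gamma^{j+1})$. Fix $N_1\ge1$ so that these bounds, summed over $j\ge N_1$, give at most $1/(4K_1)$. If $a_0$ is small, then $x_j$ is close to $v$ for $j<N_1$, by (A0), and so $\tau_j\ge1/2$ for these $j$, by (A5) and (A6). Thus the terms with $j<N_1$ are positive, and the first is at least $1/(2K_1)$ because $\Pi_1=f_a'(v)\le K_1$. The whole sum is therefore at least $1/(4K_1)$, and $\Pi_n\ge C\gamma^n$.
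\end{proof}

\begin{proposition}\label{pr.zero}
Let $v=-1$, and let $\omega\subset[0,a_0]$ be a nondegenerate interval containing $a$. Then some function $b\mapsto c_n(b)$ has a zero in $\omega$. For the first such $n$, this function is continuous on $\omega$.
\end{proposition}

\begin{proof}
If the first $j$ of these functions have no zero in $\omega$, then the next one is continuous on $\omega$. So if none of them had a zero, each would have constant sign. Lemma~\ref{le.move} would then give $|c_n(b)-c_n(a)|\to\infty$ for $b\in\omega\setminus\{a\}$, which is impossible.
\end{proof}

At a zero $b$ we have $f_b^{n+1}(0)=0$. Since $\omega$ can be arbitrarily short, this proves the first assertion of Theorem~\ref{thC}. \emph{The proof of Theorem~\ref{thA} is now complete.}

\subsection{Backward orbits}
The second assertion of Theorem~\ref{thC} needs two more facts. The first says that preimages of $0$ survive when the parameter decreases from $a$.

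\begin{lemma}\label{le.persist}
If the pullback of $0$ along $w$ is regular for $f_a$, then it is regular for every $f_b$ with $0\le b\le a$.
\end{lemma}

\begin{proof}
Denote the pullback by $z_0(b),\dots,z_m(b)=0$. If the claim fails, there is a largest $b<a$ for which it is not regular. After deleting an initial part of $w$, we may assume that $z_0(b)=v\in\{-1,1\}$ and that the later terms lie in $(-1,1)$. The relation $f_{b'}(z_0(b'))=z_1(b')$ holds for $b'\in(b,a]$, hence also at $b$. Thus $z_j(b)=c_j(b)$ for $j\le m$, and this point has sign $w_j$ for $j<m$.

Suppose $v=-1$; for $v=1$ reverse the inequalities below. We claim that
$$
z_j(b)=c_j(b)\le c_j(a)<z_j(a),\qquad 0\le j\le m .
$$
This is clear for $j=0$. If it holds up to an index $j<m$, then for each $i\le j$ the point $c_i(a)$ lies between two points of sign $w_i$, and so has that sign. At the index $j+1$, the first inequality now follows from Lemma~\ref{le.move}, and the second from the monotonicity of the branches of $f_a$. For $j=m$ the claim reads $0\le c_m(a)<0$, a contradiction.
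\end{proof}

Let $P$ be the set of initial terms of the regular pullbacks of $y_a^-$ under $f_a$. It contains $y_a^\pm$ and does not contain $0$.

\begin{lemma}\label{le.preimages}
If $a_0$ is small enough, then $P$ accumulates at $0$ from both sides.
\end{lemma}

\begin{proof}
Let $r$ be the larger of the distances from $0$ to $P\cap(-1,0)$ and to $P\cap(0,1)$. Then $r\le\max|y_a^\pm|$. Suppose that $r>0$ and, say, $P\cap(0,r)=\emptyset$. Take $v=-1$ and $x_j=f_a^{j+1}(r)$. (If instead $P\cap(-r,0)=\emptyset$, argue in the same way with $v=1$ and $x_j=f_a^{j+1}(-r)$.)

As long as the two orbits have had the same signs, $x_j-c_j=\Pi_j(x_0+1)\ge C\gamma^j(x_0+1)$. So there is a first $n$ with $c_n<0\le x_n$. The map $f_a^{n+1}$ sends $(0,r)$ onto $(c_n,x_n)$, and the intermediate images avoid $0$. Hence $(c_n,x_n)$ is disjoint from $P$, and the definition of $r$ gives $[c_n,x_n]\subset[-r,r]$.

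By (A3) we have $x_0+1\ge K_0r^s/s$ and $f_a'(c_n)\le K_1r^{s-1}$. Lemma~\ref{le.slopes} and \eqref{EG} now give
$$
2r\ge x_n-c_n\ge C\gamma^{-n}\,\frac{D_{n+1}}{f_a'(c_n)}\cdot\frac{K_0r^s}{s}\ge C\kappa\gamma^nr .
$$
Thus $n\le N_2:=\log(2/(C\kappa))/\log\gamma$. But $f_0$ fixes $\pm1$, so for $a_0$ small we have $|f_a^j(\pm1)|>\max|y_a^\pm|\ge r$ for all $j\le N_2$. This contradicts $|c_n|\le r$.
\end{proof}

\section{Statistical instability for the maps}\label{se.maps}

We now finish the proof of Theorem~\ref{thC}. Let $\nu_b=\frac12(\delta_{y_b^-}+\delta_{y_b^+})$. When $f_b$ has a super-attractor, let $\mu_b$ be the invariant probability measure on it. The weak* topology is induced by the distance $d(\mu,\nu)=\sup|\int\varphi\,d\mu-\int\varphi\,d\nu|$, where $\varphi$ ranges over the $1$-Lipschitz functions.

\begin{proposition}\label{pr.main}
Let $a\in[0,a_0]$ satisfy \eqref{EG}. Let $\omega=[a',a]$ with $0<a'<a$ or, if $a=0$, let $\omega=[0,a']$ with $0<a'\le a_0$. Then there are $b_k\in\omega$ such that each $f_{b_k}$ has a super-attractor and $d(\mu_{b_k},\nu_{b_k})\to0$.
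\end{proposition}

\begin{proof}
Take $v=-1$ and the first $n$ given by Proposition~\ref{pr.zero}. Let $a^*\in\omega$ satisfy $c_n(a^*)=0$, and recall that $c_n(a)\ne0$.

Assume first that $a>0$. By Lemma~\ref{le.preimages}, there is a word $w$ such that the pullback of $y_a^-$ along $w$ is regular and starts strictly between $0$ and $c_n(a)$. Let
$$
\zeta_k(b)=g_{b,w}(u_k(b))
$$
be the initial term of the pullback of $0$ along $w(-+)^k$; it is continuous in $b$. Since $u_k(a)\to y_a^-$, for large $k$ this pullback is regular at $b=a$, and $\zeta_k(a)$ lies strictly between $0$ and $c_n(a)$. By Lemma~\ref{le.persist}, the pullback is regular for all $b\in\omega$. If $a=0$, then $c_n(a)=-1$, and the same conclusions hold for the empty word $w$, by Lemma~\ref{le.initial}(2).

In both cases $\zeta_k$ does not vanish on $\omega$, so it has the sign of $c_n(a)$ throughout. Hence $c_n(b)-\zeta_k(b)$ has opposite signs at $b=a$ and at $b=a^*$. By the intermediate value theorem, it vanishes at some $b_k\in\omega$.

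Under $f_{b_k}$, the point $-1$ reaches $\zeta_k(b_k)$ in $n$ steps and then follows the pullback until it arrives at $0$. So $0$ is periodic, with period $\ell+2k$, where $\ell=n+|w|+1$ does not depend on $k$. Apart from $\ell$ points, its orbit consists of $u_i(b_k)$ and $f_{b_k}(u_i(b_k))$ for $1\le i\le k$. Therefore
$$
d(\mu_{b_k},\nu_{b_k})\le\frac{2\ell}{\ell+2k}+\frac1{2k}\sum_{i=1}^k\sup_{b\in\omega}\Big(|u_i(b)-y_b^-|+|f_b(u_i(b))-y_b^+|\Big),
$$
and the right-hand side tends to $0$ by Lemma~\ref{le.initial}(2).
\end{proof}

Given $a\in\mathcal R$ and $m\ge1$, apply Proposition~\ref{pr.main} with $|\omega|<1/m$. We get $a_m>0$ with $|a_m-a|<1/m$ such that $f_{a_m}$ has a super-attractor and $d(\mu_{a_m},\nu_{a_m})<1/m$. Since $\nu_b$ is continuous in $b$, it follows that $\mu_{a_m}\to\nu_a$. This proves Theorem~\ref{thC}. \qed

\end{document}
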